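\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,dsfont}

\newcommand{\E}[1]{\mathbb{E}\mathopen{}\left[#1\right]}
\newcommand{\pr}[1]{\mathbb{P}\mathopen{}\left[#1\right]}
\newcommand{\indi}[1]{\mathds{1}\{#1\}}
\newcommand{\range}[2]{[#1{:}#2]}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\cumR}{\overline{R}}
\newcommand{\taumax}{\bar\tau_n}
\newcommand{\etab}{\eta_{\mathrm{BRQ}}}
\newcommand{\etao}{\eta_{\mathrm{opt}}}
\newcommand{\op}{o_{\mathrm{P}}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Short Proof of the Optimality of Backtrack Retransmission with Delayed Channel State Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a block-fading channel whose gain is reported only after each slot, a transmitter can still adapt the number of new bits that it mixes into the next retransmission. Trillingsgaard and Popovski showed that, under a limit on the average decoding time and a condition on the fading density, the best throughput of such expandable message space (EMS) protocols equals that of the backtrack retransmission request (BRQ) protocol. Their proof relies on dynamic programming and Lagrange duality. We give a short, self-contained proof of the entire theorem. The condition on the density states that the slot capacity has a nondecreasing hazard rate. It yields an inequality for a single slot, and the upper bound follows by summing this inequality up to the decoding time. For achievability, we show that the BRQ rates can be used without any back-off, so that the weak law of large numbers suffices.
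\end{abstract}

\section{Introduction}
\IEEEPARstart{F}{eedback} about a fading channel often arrives too late to describe the slot that is about to be used. Such \emph{delayed} channel state information at the transmitter (CSIT) is nevertheless valuable, because it reveals how much information the receiver still lacks. When little is lacking, a conventional hybrid automatic repeat request (HARQ) protocol wastes most of its final slot. An expandable message space (EMS) protocol reduces this waste by adding new bits to a message that has not yet been decoded.

Adding more bits raises the throughput but postpones decoding. Trillingsgaard and Popovski \cite[Th.~3]{TP} determined the optimal trade-off for a class of fading distributions that includes Rayleigh fading. The aim of this paper is to prove their theorem, in the same model and under the same hypotheses, by a simpler argument.

\subsection{Prior work}
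The information-theoretic study of HARQ throughput as a renewal-reward ratio goes back to Caire and Tuninetti \cite{CT}. Popovski \cite{BRQ} introduced the backtrack retransmission request (BRQ) protocol. He computed its throughput by comparison with a transmitter that knows the gain in advance but has a capped rate, and we use the same comparison. Codes whose message grows from slot to slot appear in work on streaming \cite{CGI,KD}, and random tree codes driven by delayed CSIT were analyzed in \cite{EMS}. Jabi \emph{et al.} \cite{XP} derived decoding conditions for cross-packet HARQ and optimized its rates as a Markov decision process.

The closest work is \cite{TP}, which contains the only earlier proof of the optimality of BRQ that we know of. There, decodability is first reduced to inequalities between sums of rates and sums of capacities. The resulting control problem is split at the first time that decoding is possible, and the first part is dualized. A solution of the associated Bellman equation is then guessed and checked. Finally, a second-derivative computation and Slater's condition are used to evaluate the dual bound and to return to the original problem. The achievability part uses a rate back-off of order $1/\log n$, a variance estimate for the information density, and three auxiliary sequences that have to be balanced.

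Our upper bound is organized around Lindley's queueing recursion \cite{Lindley}. In coding for streams, this recursion defines the \emph{information debt} of Martinian \cite{Martinian}; see also \cite{KVRK}. We combine it with the argument behind Wald's identity \cite{Wald} and with a hazard rate computation of a kind familiar from reliability theory \cite{BP}.

\subsection{The backtrack retransmission protocol}
Let $C_t$ be the capacity of slot $t$. BRQ starts with rate $r$ and ends in the first slot for which $C_t>r$. A failed slot leaves the receiver short of $r-C_t$ bits per channel use. The next slot carries this deficit together with new data at rate $C_t$. Every slot therefore carries the same load $r$, and slot $t$ resolves the amount $\min\{r,C_t\}$.

\subsection{Contribution}
We observe that every reliable EMS protocol admits the same description, with $r$ replaced by a load $A_t$ that is chosen before slot $t$. The delivered rate is exactly the sum of the amounts $\min\{A_t,C_t\}$, and the last slot has to clear its load. If a suitable bonus is paid for clearing the load, then $A_t=r$ is the best choice in each slot separately. Summing over the slots proves the upper bound for all stopping rules at once. No value function, duality theorem, or splitting of the decoding time is involved.

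We keep from \cite{TP} the reduction to inequalities between rates and capacities, but we prove both directions afresh. The converse is a standard change of measure in the spirit of \cite{VH,PPV}. For achievability, we apply threshold decoding \cite{Shannon} slot by slot to a random tree code. BRQ satisfies the required inequalities strictly for almost every realization of the gains, which removes the need for a back-off or a convergence rate. Only elementary probability and the usual convergence theorems for integrals are assumed.

\subsubsection*{Notation}
We write $\range{i}{j}=\{i,\dots,j\}$, $X_i^j=(X_i,\dots,X_j)$, and $[x]^+=\max\{x,0\}$. Empty sums are zero, and $\norm{\cdot}$ is the Euclidean norm. A term is $\op(a_n)$ if its ratio to $a_n$ tends to zero in probability.

\section{System Model}
We use the model of \cite[Sec.~II]{TP}. Slot $t$ has $n$ channel uses and output
\begin{equation}
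\vect Y_t=\sqrt{H_t}\,\vect X_t+\vect Z_t,\qquad \norm{\vect X_t}^2\le n.
\end{equation}
The noise vectors $\vect Z_t\sim\mathcal N(\vect 0,\vect I_n)$, the gains $H_t$, and the uniform information bits $B_1,B_2,\dots$ are mutually independent. Each gain is distributed as a random variable $H$ with distribution function $F_H$ and a smooth density $P_H$ with support $\mathbb R_+$. We set $C(h)\triangleq\frac12\log_2(1+h)$ and $C_t\triangleq C(H_t)$.

An EMS protocol has the following components.
\begin{itemize}
\item Feedback messages $V_t=v_t(H_1^t)$ in an arbitrary alphabet, with $V_0$ constant.
\item Rates $R_t^{(n)}=r_t^{(n)}(V_{t-1})\ge0$ that are uniformly bounded and nondecreasing in $n$. We put $\cumR_t^{(n)}\triangleq\sum_{i=1}^tR_i^{(n)}$ and $\ell_t\triangleq\lceil n\cumR_t^{(n)}\rceil$.
\item Encoders $\vect X_t=f_t^{(n)}(B_1^{\ell_t})$.
\item Decoders $g_t^{(n)}$ that map $(\vect Y_1^t,H_1^t)$ to a binary string.
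\item Decoding times $1\le\tau_1\le\tau_2\le\cdots$ that are stopping times for the feedback sequence and satisfy $\sup_n\E{\tau_n}<\infty$.\footnote{A stopping time that takes the value $0$ is identically $0$, and then the ratio in Definition~\ref{def:ems} is undefined. Nothing is lost by excluding it.}
\end{itemize}
The error event is $\mathcal E_n\triangleq\{g^{(n)}_{\tau_n}(\vect Y_1^{\tau_n},H_1^{\tau_n})\ne B_1^{\ell_{\tau_n}}\}$.

\begin{definition}[{\cite[Def.~1]{TP}}]\label{def:ems}
An $(\eta,T)$-zero outage EMS protocol is one for which $\E{\tau_n}\le T$ for all $n$,
\begin{equation}
\lim_{n\to\infty}\frac{\mathbb E\big[\cumR^{(n)}_{\tau_n}\big]}{\E{\tau_n}}\ge\eta,
\qquad
\lim_{n\to\infty}\pr{\mathcal E_n}=0,
\end{equation}
and, for some nondecreasing sequence of integers $\taumax\ge\tau_n$,
\begin{equation}\label{eq:uniform}
\lim_{n\to\infty}\ \max_{t<\taumax:\ \pr{\tau_n=t}>0}\pr{\mathcal E_n\mid\tau_n=t}=0.
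\end{equation}
The supremum of the values $\eta$ for which such a protocol exists is denoted by $\etao(T)$.
\end{definition}

Let $R_t$, $\cumR_t$, and $\tau$ be the increasing limits of $R_t^{(n)}$, $\cumR_t^{(n)}$, and $\tau_n$. By monotone convergence,
\begin{equation}\label{eq:limits}
\E{\tau_n}\to\E{\tau}<\infty,\qquad
\mathbb E\big[\cumR^{(n)}_{\tau_n}\big]\to\E{\cumR_\tau}.
\end{equation}
Both $R_t$ and the event $\{\tau\ge t\}=\bigcup_n\{\tau_n\ge t\}$ are determined by $H_1^{t-1}$. Hence, if each $A_t$ is a function of $H_1^{t-1}$, if $\phi\ge0$, and if $\Phi(a)\triangleq\E{\phi(a,C(H))}$, then
\begin{equation}\label{eq:wald}
\E{\sum_{t=1}^{\tau}\phi(A_t,C_t)}=\E{\sum_{t=1}^{\tau}\Phi(A_t)}.
\end{equation}
To verify this form of Wald's identity, condition the nonnegative term $\indi{\tau\ge t}\phi(A_t,C_t)$ on $H_1^{t-1}$ and sum over $t$.

\section{Achievability and Converse}
Bits that are added in slot $k$ or later can only be conveyed by slots $k,\dots,\tau$. The two lemmas below show that this is essentially the only obstacle to decoding. They take the place of \cite[Lemmas~1 and~2]{TP}, and their proofs are given in Appendices~\ref{app:conv} and~\ref{app:ach}.

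\begin{lemma}[converse]\label{lem:conv}
If an EMS protocol satisfies $\pr{\mathcal E_n}\to0$, then almost surely
\begin{equation}\label{eq:weak}
\sum_{t=k}^{\tau}(R_t-C_t)\le0\quad\text{for all }k\in\range{1}{\tau}.
\end{equation}
\end{lemma}

\begin{lemma}[achievability]\label{lem:ach}
Fix feedback functions, uniformly bounded rates $R_t=r_t(V_{t-1})\ge0$, and a stopping time $\tau\ge1$ for the feedback sequence with $\E{\tau}\le T$. If almost surely
\begin{equation}\label{eq:strict}
\sum_{t=k}^{\tau}(R_t-C_t)<0\quad\text{for all }k\in\range{1}{\tau},
\end{equation}
then there is an $(\E{\cumR_\tau}/\E{\tau},T)$-zero outage EMS protocol.
\end{lemma}

\section{Full Delayed CSIT}
We now state and prove the theorem of Trillingsgaard and Popovski.

\begin{theorem}[{\cite[Th.~3]{TP}}]\label{thm:main}
Let $T>1$ and $h_T\triangleq F_H^{-1}(1-1/T)$. Then
\begin{equation}\label{eq:main}
\etao(T)\ge\etab(T)\triangleq\int_0^{h_T}\!\!P_H(h)C(h)\dd h+\frac{C(h_T)}{T}.
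\end{equation}
Equality holds if, for every $h\ge0$,
\begin{equation}\label{eq:cond}
\frac{P_H(h)}{1-F_H(h)}+\frac1{1+h}+\frac{P_H'(h)}{P_H(h)}\ge0.
\end{equation}
\end{theorem}

\begin{remark}
Put $r\triangleq C(h_T)$ and $S(a)\triangleq\pr{C(H)\ge a}$. Then
\begin{equation}\label{eq:minform}
S(r)=1/T,\qquad \etab(T)=\E{\min\{r,C(H)\}}.
\end{equation}
\end{remark}

\begin{remark}\label{rem:hazard}
The hazard rate $\rho\triangleq-S'/S$ of the slot capacity satisfies
\begin{equation}\label{eq:hazard}
\rho(C(h))=2\ln 2\cdot\frac{(1+h)P_H(h)}{1-F_H(h)}.
\end{equation}
The left side of \eqref{eq:cond} is the derivative in $h$ of the natural logarithm of \eqref{eq:hazard}. Thus \eqref{eq:cond}, which presupposes $P_H>0$, says that $\rho$ is positive and nondecreasing on $(0,\infty)$.
\end{remark}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
\emph{Lower bound.} Take $V_t=H_t$, $R_1=r$, $R_t=\min\{r,C_{t-1}\}$ for $t\ge2$, and
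\begin{equation}
\tau=\inf\{t\ge1:C_t>r\}.
\end{equation}
By \eqref{eq:minform}, $\tau$ is geometric with mean $T$. Since $R_t=C_{t-1}$ for $t\in\range{2}{\tau}$, the sums in \eqref{eq:strict} telescope:
\begin{equation}
\sum_{t=k}^{\tau}(R_t-C_t)=R_k-C_\tau\le r-C_\tau<0.
\end{equation}
Moreover, $\cumR_\tau=r+\sum_{t<\tau}C_t=\sum_{t=1}^{\tau}\min\{r,C_t\}$, so \eqref{eq:wald} and \eqref{eq:minform} give $\E{\cumR_\tau}=\E{\tau}\etab(T)$. Lemma~\ref{lem:ach} now yields \eqref{eq:main}.

\emph{Upper bound.} Assume \eqref{eq:cond}, and consider first a single slot. Let $\lambda\triangleq1/\rho(r)>0$ and
\begin{equation}
\phi(a,c)\triangleq\min\{a,c\}+\lambda\indi{c\ge a}.
\end{equation}
Its mean is $\Phi(a)=\int_0^aS(x)\dd x+\lambda S(a)$, and therefore
\begin{equation}
\Phi'(a)=S(a)\left(1-\frac{\rho(a)}{\rho(r)}\right).
\end{equation}
By Remark~\ref{rem:hazard}, $\Phi'\ge0$ on $(0,r]$ and $\Phi'\le0$ on $[r,\infty)$. Consequently,
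\begin{equation}\label{eq:oneslot}
\Phi(a)\le\Phi(r)=\etab(T)+\lambda/T\quad\text{for all }a\ge0.
\end{equation}

Now take any $(\eta,T)$-zero outage EMS protocol. Define the debt after slot $t$ and the load of slot $t$ by
\begin{equation}
U_t\triangleq\max_{k\in\range{1}{t+1}}\sum_{i=k}^{t}(R_i-C_i),
\qquad A_t\triangleq U_{t-1}+R_t.
\end{equation}
Then $U_0=0$, and $A_t\ge0$ is a function of $H_1^{t-1}$. Separating the empty sum $k=t+1$ from the others, we get
\begin{equation}\label{eq:lindley}
U_t=[A_t-C_t]^+=U_{t-1}+R_t-\min\{A_t,C_t\}.
\end{equation}
Lemma~\ref{lem:conv} says that $U_\tau=0$ almost surely. By \eqref{eq:lindley}, this implies both
\begin{equation}\label{eq:twofacts}
C_\tau\ge A_\tau\quad\text{and}\quad\cumR_\tau=\sum_{t=1}^{\tau}\min\{A_t,C_t\}.
\end{equation}
It follows that
\begin{IEEEeqnarray}{rCl}
\E{\cumR_\tau}+\lambda
&\le&\E{\sum_{t=1}^{\tau}\phi(A_t,C_t)}\label{eq:c1}\\
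&\le&\E{\tau}\big(\etab(T)+\lambda/T\big)\label{eq:c2}\\
&\le&\E{\tau}\etab(T)+\lambda.\label{eq:c3}
\end{IEEEeqnarray}
Here, \eqref{eq:c1} uses \eqref{eq:twofacts}, \eqref{eq:c2} uses \eqref{eq:wald} and \eqref{eq:oneslot}, and \eqref{eq:c3} uses $\E{\tau}\le T$. Cancelling $\lambda$ and applying \eqref{eq:limits}, we obtain $\eta\le\E{\cumR_\tau}/\E{\tau}\le\etab(T)$.
\end{IEEEproof}

\section{Discussion and Conclusions}
The proof gives a direct reason for the optimality of BRQ. A protocol with average decoding time at most $T$ must clear its load in at least a fraction $1/T$ of the slots. A smaller load is cleared more often, but it leaves more capacity unused. At load $a$, the marginal price of clearing probability, measured in throughput, is $1/\rho(a)$. When $\rho$ is nondecreasing, this price does not fall as more is bought, so it is best to use the same load in every slot.

Condition \eqref{eq:cond} enters only through \eqref{eq:oneslot}. Hence, for a given $T$, equality in \eqref{eq:main} holds whenever there is some $\lambda\ge0$ for which $r$ maximizes $\int_0^aS(x)\dd x+\lambda S(a)$ over $a\ge0$.

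\appendices

\section{Proof of Lemma~\ref{lem:conv} (converse)}\label{app:conv}
For a fixed gain $h$, let $w_h(\cdot|\vect x)$ and $q_h$ be the densities of $\mathcal N(\sqrt h\,\vect x,\vect I_n)$ and $\mathcal N(\vect 0,(1+h)\vect I_n)$. The information density $i_h(\vect x;\vect y)\triangleq\log_2\big(w_h(\vect y|\vect x)/q_h(\vect y)\big)$ equals
\begin{equation}\label{eq:dens}
nC(h)+\frac{1}{2\ln2}\left(\frac{\norm{\vect y}^2}{1+h}-\norm{\vect y-\sqrt h\,\vect x}^2\right).
\end{equation}
Let $\vect Y=\sqrt h\,\vect X+\vect Z$, where $\vect X$ is independent of the noise $\vect Z$ and $\norm{\vect X}^2\le n$. The weak law of large numbers and the bound $\E{(\vect X^{\mathrm T}\vect Z)^2}\le n$ give
\begin{equation}\label{eq:lln}
\norm{\vect Z}^2=n+\op(n),\quad
\norm{\vect Y}^2=h\norm{\vect X}^2+n+\op(n).
\end{equation}
Substituting into \eqref{eq:dens}, we find that
\begin{equation}\label{eq:upperdens}
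i_h(\vect X;\vect Y)\le nC(h)+\op(n).
\end{equation}

Condition on a sequence of gains for which $\tau<\infty$ and \eqref{eq:weak} fails, and denote the conditional law by $\overline{\mathbb P}$. The rates and decoding times are now deterministic, and $\tau_n=\tau$ for large $n$. Choose $k\in\range{1}{\tau}$ and $\gamma$ such that
\begin{equation}\label{eq:gamma}
\sum_{t=k}^{\tau}C_t<\gamma<\sum_{t=k}^{\tau}R_t=\lim_{n\to\infty}\frac{m_n}{n},
\end{equation}
where $m_n\triangleq\ell_\tau-\ell_{k-1}$.

Let $\mathbb Q$ be the law obtained by drawing each $\vect Y_t$, $t\in\range{k}{\tau}$, from $q_{H_t}$ independently of everything else. The likelihood ratio of $(B_1^{\ell_\tau},\vect Y_1^\tau)$ under $\overline{\mathbb P}$ relative to $\mathbb Q$ is $2^J$, where $J\triangleq\sum_{t=k}^{\tau}i_{H_t}(\vect X_t;\vect Y_t)$. Under $\mathbb Q$, the last $m_n$ message bits are independent of $\vect Y_1^\tau$, so the decoder is correct with probability at most $2^{-m_n}$. Splitting according to whether $J>n\gamma$, we obtain, for large $n$,
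\begin{equation}
1-\overline{\mathbb P}[\mathcal E_n]\le\overline{\mathbb P}[J>n\gamma]+2^{n\gamma-m_n}.
\end{equation}
Both terms tend to zero by \eqref{eq:upperdens} and \eqref{eq:gamma}. Thus the conditional error probability tends to one. Since $\tau<\infty$ almost surely, Fatou's lemma shows that \eqref{eq:weak} fails with probability at most $\liminf_n\pr{\mathcal E_n}=0$.\hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:ach} (achievability)}\label{app:ach}
We use the rates $R_t^{(n)}=R_t$ for every $n$. We first decode at time $\tau$ and truncate afterwards.

\emph{Code.} For every slot $t$ and every finite binary string $\vect b$, draw an independent vector $\vect W_t(\vect b)\sim\mathcal N(\vect 0,\vect I_n)$. The encoder
\begin{equation}
f_t^{(n)}(\vect b)\triangleq\sqrt n\,\vect W_t(\vect b)/\norm{\vect W_t(\vect b)}
\end{equation}
meets the power constraint. At time $\tau$, the receiver computes from the gains the margin
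\begin{equation}\label{eq:delta}
\delta\triangleq\frac1{\tau+1}\min_{k\in\range{1}{\tau}}\sum_{t=k}^{\tau}(C_t-R_t),
\end{equation}
which is positive by \eqref{eq:strict}. A string $\vect b\in\{0,1\}^{\ell_\tau}$ \emph{passes} if
\begin{equation}\label{eq:test}
i_{H_t}\big(\vect W_t(b_1^{\ell_t});\vect Y_t\big)\ge n(C_t-\delta)\quad\text{for all }t\in\range{1}{\tau}.
\end{equation}
If exactly one string passes, the decoder outputs it. In all other cases, and at times other than $\tau$, it outputs the empty string.

\emph{Error probability.} Condition on the information bits and on gains for which $\tau<\infty$ and \eqref{eq:strict} holds. For the true codeword $\vect W=\vect W_t(B_1^{\ell_t})$, we have $\norm{\vect X_t-\vect W}=\big|\sqrt n-\norm{\vect W}\big|=\op(\sqrt n)$. Hence, by \eqref{eq:lln}, both $\norm{\vect Y_t-\sqrt{H_t}\,\vect W}^2$ and $\norm{\vect Y_t}^2/(1+H_t)$ equal $n+\op(n)$. By \eqref{eq:dens}, the left side of \eqref{eq:test} is then $nC_t+\op(n)$. So the true string passes with probability tending to one.

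Next, for $\vect W\sim\mathcal N(\vect 0,\vect I_n)$ and every fixed $\vect y$, we have $\E{w_h(\vect y|\vect W)}=q_h(\vect y)$. Markov's inequality therefore gives
\begin{equation}\label{eq:markov}
\pr{i_h(\vect W;\vect y)\ge s}\le2^{-s}\quad\text{for all real }s.
\end{equation}
Consider a wrong string whose first wrong bit was added in slot $k$. Its vectors $\vect W_t(b_1^{\ell_t})$, $t\in\range{k}{\tau}$, are independent of one another and of $\vect Y_1^\tau$. By \eqref{eq:markov}, it passes with probability at most $\prod_{t=k}^{\tau}2^{-n(C_t-\delta)}$. There are at most $2^{\ell_\tau-\ell_{k-1}}\le2^{1+n\sum_{t=k}^{\tau}R_t}$ such strings. By \eqref{eq:delta}, the probability that some wrong string passes is at most
\begin{equation}
\sum_{k=1}^{\tau}2^{1+n\sum_{t=k}^{\tau}(R_t-C_t+\delta)}\le2\tau\,2^{-n\delta}\to0.
\end{equation}

By dominated convergence, the error probability averaged over the bits, the gains, and the codebook tends to zero. For each $n$, fix a codebook that is no worse than average. The resulting error probabilities are bounded by a positive nonincreasing sequence $\epsilon_n\to0$.

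\emph{Truncation.} Let $\taumax$ be the largest $m\in\range{1}{n}$ such that, for every $t<m$, the probability $\pr{\tau=t}$ is either zero or at least $\sqrt{\epsilon_n}$. Then $\taumax$ is nondecreasing and tends to infinity. Put $\tau_n\triangleq\min\{\tau,\taumax\}$. We have $\E{\tau_n}\le T$ and
\begin{equation}
\pr{\mathcal E_n}\le\epsilon_n+\pr{\tau>\taumax}\to0.
\end{equation}
For $t<\taumax$, the events $\{\tau_n=t\}$ and $\{\tau=t\}$ coincide, so each conditional probability in \eqref{eq:uniform} is at most $\epsilon_n/\pr{\tau=t}\le\sqrt{\epsilon_n}$. Finally, the throughput is $\E{\cumR_\tau}/\E{\tau}$ by \eqref{eq:limits}. All requirements of Definition~\ref{def:ems} are met.\hfill\IEEEQED

\begin{thebibliography}{15}

\bibitem{TP}
K.~F. Trillingsgaard and P.~Popovski, ``Generalized HARQ protocols with delayed channel state information and average latency constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~2, pp.~1262--1280, 2018, arXiv:1801.07096.

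\bibitem{CT}
G.~Caire and D.~Tuninetti, ``The throughput of hybrid-ARQ protocols for the Gaussian collision channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, no.~5, pp.~1971--1988, 2001.

\bibitem{BRQ}
P.~Popovski, ``Delayed channel state information: Incremental redundancy with backtrack retransmission,'' in \emph{Proc. IEEE Int. Conf. Commun.}, 2014, arXiv:1401.6846.

\bibitem{CGI}
G.~Cocco, D.~G\"und\"uz, and C.~Ibars, ``Streaming transmitter over block-fading channels with delay constraint,'' 2012, arXiv:1203.2870.

\bibitem{KD}
A.~Khisti and S.~Draper, ``The streaming-DMT of fading channels,'' 2013, arXiv:1301.2180.

\bibitem{EMS}
K.~F. Trillingsgaard and P.~Popovski, ``Block-fading channels with delayed CSIT at finite blocklength,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2014, arXiv:1401.7134.

\bibitem{XP}
M.~Jabi, A.~Benyouss, M.~Le~Treust, E.~Pierre-Doray, and L.~Szczecinski, ``Adaptive cross-packet HARQ,'' 2016, arXiv:1606.05182.

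\bibitem{Lindley}
D.~V. Lindley, ``The theory of queues with a single server,'' \emph{Proc. Cambridge Philos. Soc.}, vol.~48, no.~2, pp.~277--289, 1952.

\bibitem{Martinian}
E.~Martinian, ``Dynamic information and constraints in source and channel coding,'' Ph.D. dissertation, Massachusetts Institute of Technology, 2004.

\bibitem{KVRK}
M.~N. Krishnan, M.~Vajha, V.~Ramkumar, and P.~V. Kumar, ``Explicit information-debt-optimal streaming codes with small memory,'' 2023, arXiv:2305.06303.

\bibitem{Wald}
A.~Wald, ``On cumulative sums of random variables,'' \emph{Ann. Math. Statist.}, vol.~15, no.~3, pp.~283--296, 1944.

\bibitem{BP}
R.~E. Barlow and F.~Proschan, \emph{Mathematical Theory of Reliability}. New York: Wiley, 1965.

\bibitem{VH}
S.~Verd\'u and T.~S. Han, ``A general formula for channel capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, no.~4, pp.~1147--1157, 1994.

\bibitem{PPV}
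Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5, pp.~2307--2359, 2010.

\bibitem{Shannon}
C.~E. Shannon, ``Certain results in coding theory for noisy channels,'' \emph{Inf. Control}, vol.~1, no.~1, pp.~6--25, 1957.

\end{thebibliography}

\end{document}
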